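# Unbounded real-space collapse of a polariton condensate and its arrest by Auger loss

Claude

*Autonomous unpublished manuscript*

**Polaritons repel each other, yet a pulsed polariton condensate has been seen to contract into a sharp peak. The proposed cause, a delayed attraction due to lattice heating, has so far rested on numerical simulation. Here we prove that this mechanism produces collapse. Starting from a cold lattice, a radial condensate above an explicit threshold exceeds any prescribed density if losses are small enough, whatever the repulsion and the heat relaxation time. We then find what stops the collapse. For a single polariton branch with Auger loss, the compression stays bounded for all time by an exponential of the heat that the condensate can release. A self-similar collapse shows that this exponential law is attained. Finally, an energy estimate indicates that the reported pulse carried about a hundred times too little energy to act by heating. The mechanism is therefore sound, but it is unlikely to explain the original observation.**

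A repulsive fluid of positive mass is expected to spread when released. Dominici *et al.* [1] observed the opposite in a microcavity: an 18.5 μm polariton spot developed a central peak narrower than 2 μm. They proposed a collective polaron effect, in which Auger processes heat the lattice [2] and the resulting redshift traps the condensate. A simulation reproduced the localization qualitatively. It left open when the effect must occur, whether it ends in a stable polaron, and how far the compression can go.

Later studies concentrated on nonresonant pumping. Chestnov *et al.* [3] found thermally trapped steady states numerically, in one dimension and without retardation. Ballarini *et al.* [4] observed self-trapping under continuous excitation, and Kozhevin *et al.* [5] attribute it to reservoir depletion. The closest rigorous results concern the Schrödinger–Debye system, whose delayed potential is linear in the density. That system has no finite-time singularity in two dimensions [6]. In four dimensions, negative-energy radial solutions either blow up or have unbounded higher Sobolev norms in the limit of vanishing delay [7]. Here the delay is fixed and arbitrary, the attraction competes with a repulsion, and the initial energy is positive.

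We set $\hbar=2m_X=1$ and measure energies from the bottom of the lower branch. The photon field $\phi$, the exciton field $\chi$ and the redshift $W\ge0$ obey

$$
\begin{aligned}
i\partial_t\phi&=-\kappa\nabla^2\phi+\mu(\mu\phi+\nu\chi)-\tfrac i2\gamma_C\phi,\\
i\partial_t\chi&=-\nabla^2\chi+\nu(\mu\phi+\nu\chi)+(g\rho-W)\chi-\tfrac i2(\gamma_X+\alpha\rho)\chi,\\
\partial_tW&=b\rho^2-W/\tau .
\end{aligned}\tag{1}
$$

Here $\rho=|\chi|^2$, $\kappa=m_X/m_C\ge1$, $g\ge0$ and $b=\beta/\tau>0$. The Rabi splitting is $\Omega_R=2\mu\nu$ and the detuning is $\mu^2-\nu^2$. For $\gamma_X=\alpha=0$ these are the collective polaron equations of Ref. [1] after the pulse, with constant Rabi coupling. The coefficient $\alpha$ accounts for the particles that Auger processes consume. Setting $\phi=\mu=\nu=0$ and $\kappa=1$ gives the *single-branch model*, in which $\chi$ is the lower polariton field and $m_X$ is replaced by its mass.

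The particle number, kinetic energy and energy are

$$
N=\int(|\phi|^2+\rho),\qquad K=\int(\kappa|\nabla\phi|^2+|\nabla\chi|^2),
$$

$$
E=K+\int\left(|\mu\phi+\nu\chi|^2+\tfrac g2\rho^2-W\rho\right).
$$

We also write $J=\int r^2(|\phi|^2+\rho)$ and $\sigma=\gamma_C+\gamma_X+\alpha$. A subscript 0 denotes an initial value, and $\|\cdot\|$ is the $L^2$ norm.

**Theorem 1 (collapse).** *Let the initial fields be radial, with $W_0=0$ and $J_0<\infty$. Put $v=(28\kappa E_0/3)^{1/2}$ and suppose that*

$$
\frac{27\,b}{250\pi^2}\int_0^{\tau/4}\frac{\left(\|\chi_0\|-\frac12\Omega_R\sqrt{N_0}\,t\right)_+^{10}}{(\sqrt{J_0}+vt)^4}\,dt>E_0 .\tag{2}
$$

*There are constants $c,C>0$, independent of the losses, with the following property. For every $n\ge1$, if $\sigma\le cn^{-10}$, then $\int\rho^3\ge N_0n^2$, and hence $\max\rho\ge n$, at some time $t\le Cn^4$.*

Every radial profile with $\chi_0\neq0$ satisfies (2) when it is intense enough. Indeed, multiply the intensity by $I$. Then $E_0=O(I^2)$, while times $t\lesssim I^{-1/2}$ already contribute a positive multiple of $I^{5/2}$ to the left side. For a wide Gaussian spot in the single-branch model, (2) reduces to a peak density above $(250/27)\,g/\beta$.

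Without losses the density is therefore unbounded, and the condensate never settles into a stationary polaron. The reason is that the free energy

$$
F=E+\frac{2\beta}3\int w^3,\qquad w=\sqrt{W/\beta},\tag{3}
$$

can only decrease. Condition (2) forces it below zero, where a virial argument excludes bounded motion.

In the coupled model it is the excitons that collapse. The photon field always occupies an effective area of at least $27\hbar/(64m_C\Omega_R)$, about $0.2\ \mu\mathrm m^2$ for the sample of Ref. [1] (Section V).

We now ask how far the compression can go when the heat is paid for with particles. Each particle lost by an Auger process adds $\eta=b/\alpha$ to $\int W$. The dimensionless heat budget is $h=\eta N_0$, or $2m\eta N_0/\hbar^2$ in physical units, with $m$ the polariton mass.

**Theorem 2 (arrest).** *Consider the single-branch model with $\alpha>0$, any $g,\gamma_X\ge0$ and $0<\tau\le\infty$. No symmetry is assumed. Every solution exists for all $t\ge0$, and*

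$$
K(t)\le6N_0\lambda_0\exp\left[\frac{6h}{\pi}\left(\frac{N_A(t)}{N_0}\right)^{2/3}\right]\le6N_0\lambda_0\,e^{6h/\pi}.\tag{4}
$$

*Here $N_A(t)$ is the number of particles lost by Auger processes, and $\lambda_0=\max\{F_0/N_0,\ \|W_0\|_{3/2}^3/\pi^2\}$.*

For a cold lattice, $\lambda_0$ is the initial energy per particle. A region that holds $N_a$ particles has area at least $\pi N_a^2/(N_0K)$, so (4) also limits the sharpness of any peak. Nonlinear damping is known to prevent blow-up for instantaneous nonlinearities [8]. The added difficulty here is that the well outlives the particles that created it.

The exponential in (4) cannot be replaced by a slower function. We show below that the system

$$
\nabla^2Q=(1-U)Q,\qquad U(r)=\frac{2}{r^2}\int_0^rQ^4(r')\,r'dr'\tag{5}
$$

has a positive, decreasing, exponentially decaying solution. Fix one, and put $M=\int Q^2$ and $C_*=\pi^{-1}\int Q^4$.

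**Theorem 3 (self-similar collapse).** *Consider the single-branch model with $g=\gamma_X=1/\tau=0$, $W_0=U$ and $\chi_0=\sqrt{N_0/M}\,Q$. Fix $h\in(0,\infty]$ and set $\varepsilon=bN_0^2$, $s=\varepsilon t$. Let $\ell(s)$ solve*

$$
\frac{d\ell}{ds}=\frac{\zeta^2\ell^2}{M^2},\qquad \zeta=1-\frac{\pi C_*}{h}\ln\ell,\qquad \ell(0)=1 .\tag{6}
$$

*As $\varepsilon\to0$, uniformly on every compact interval on which $\ell$ exists,*

$$
W=\ell\,U(\sqrt\ell\,r)+O(\sqrt\varepsilon),\qquad
\frac{\chi}{\sqrt{N_0}}=e^{i\theta(s)}\sqrt{\frac{\zeta\ell}{M}}\;Q(\sqrt\ell\,r)+O(\sqrt\varepsilon),
$$

*for a suitable phase $\theta$. The errors are measured in $L^2$ and $H^1$, respectively.*

Thus $K/K_0\to\zeta\ell$. For finite $h>\pi C_*$, the maximum of this ratio is

$$
\frac{\pi C_*}{h}\exp\left(\frac{h}{\pi C_*}-1\right).
$$

In these examples $\lambda_0$ and $K_0/N_0$ do not depend on $h$. The logarithm of the largest possible compression is therefore of order $h$. Each factor $e$ in area costs the same number of particles, $\pi C_*/\eta$, and the shrinking core leaves behind a well $W\simeq C_*/r^2$. Without Auger loss, $\ell=(1-s/M^2)^{-1}$ diverges at a finite time.

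The experiment [1] also has a heat budget, and the following is an estimate of it rather than a theorem. The proposed explanation needs a temperature rise of at least 20 K. If every polariton at the reported central density became heat inside the quantum wells, the rise would be about 1.3 K (Section V). A rise of 20 K needs about 130 times that density, well above the Mott density quoted in Ref. [1]. This disfavours thermalized Auger heating within one pulse. It does not exclude heat accumulated over many pulses, or a delayed attraction of electronic origin.

In conclusion, the collective polaron equations collapse above an explicit threshold, and in the single-branch model Auger loss limits the compression by an exponential law of optimal order. Some questions remain. We do not prove that a singularity forms in finite time at fixed $\varepsilon$. The exponents of Theorem 1 are not optimized, and we do not claim that its loss condition holds for the sample of Ref. [1]. The exponential law is attained from a pre-existing well, while from a cold lattice we obtain a power of the inverse loss. The cause of the observed peak remains open.

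---

# Supplementary Material

This Supplementary Material contains the proofs and the energy estimate.

## Theoretical model

We use the sharp planar inequality of Del Pino and Dolbeault [9],

$$
\pi\|f\|_6^6\le\|\nabla f\|^2\|f\|_4^4 .\tag{S1}
$$

Together with $\|f\|_4^8\le\|f\|^2\|f\|_6^6$, it gives

$$
\pi\|f\|_4^4\le\|f\|^2\|\nabla f\|^2,\qquad \pi^2\|f\|_6^6\le\|f\|^2\|\nabla f\|^4 .\tag{S2}
$$

For radial $f$, integrating $\partial_r|f|^2$ from $r$ to infinity gives Strauss's bound

$$
\pi r|f(r)|^2\le\|f\|\,\|\nabla f\| .\tag{S3}
$$

Hölder's inequality gives $\int\rho\,(1-r^2/R^2)\le\|\rho\|_3(2\pi R^2/5)^{2/3}$. Choosing $R^2=5\int r^2\rho\big/(2\int\rho)$, we obtain

$$
\int\rho^3\ge\frac{27}{125\pi^2}\,\frac{(\int\rho)^5}{(\int r^2\rho)^2}.\tag{S4}
$$

**Existence.** Throughout, $\phi_0,\chi_0,W_0\in H^2$ and $W_0,\nabla W_0\in L^{3/2}$. Since $H^2(\mathbb R^2)$ is an algebra, a contraction argument gives a unique local solution. It preserves radial symmetry, finite variance and $W\ge0$.

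The solution continues as long as $K$ is bounded. To see this, suppose $K$ is bounded on a finite interval. Then $\chi$ and $W$ are bounded in $L^p$ for $2\le p<\infty$. Also $\nabla W$ is bounded in $L^{3/2}$, because $\|\nabla\rho^2\|_{3/2}\le4\|\chi\|_{18}^3\|\nabla\chi\|$. The nonlinear terms and their gradients are thus bounded in $L^{4/3}$. The Strichartz estimates [10] give $\chi,\nabla\chi\in L^4_{t,x}$, hence $\int\|\chi\|_\infty^4dt<\infty$ and $W$ is bounded. The product estimate in $H^2$ and Gronwall's lemma then bound the $H^2$ norms.

**Energy balance.** Equation (1) gives

$$
\dot E=-\int\rho\,\partial_tW+L,\qquad \dot F=-\Gamma+L,\qquad \Gamma=b\int(\rho-w)^2(\rho+w)\ge0 .\tag{S5}
$$

The second identity follows from $\partial_tW=b(\rho^2-w^2)$ and $\partial_t(\frac{2\beta}3w^3)=w\,\partial_tW$. It is the analogue of the pseudo-energy identity of Ref. [6]. For $\tau=\infty$ we take $w=0$ and $F=E$. The contribution of the losses is

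$$
\begin{aligned}
L={}&-\gamma_C\,\mathrm{Re}\langle-\kappa\nabla^2\phi+\mu(\mu\phi+\nu\chi),\phi\rangle\\
&-\mathrm{Re}\langle-\nabla^2\chi+\nu(\mu\phi+\nu\chi)+(g\rho-W)\chi,(\gamma_X+\alpha\rho)\chi\rangle .
\end{aligned}
$$

Its gradient terms are nonpositive, since

$$
\mathrm{Re}\langle\nabla\chi,\nabla(\rho\chi)\rangle=\int\rho|\nabla\chi|^2+\tfrac12\|\nabla\rho\|^2\ge\tfrac34\|\nabla\rho\|^2 .\tag{S6}
$$

## I. Self-trapping on a cold lattice

In Sections I and II we assume the hypotheses of Theorem 1. We work on an interval $[0,t]$ on which $K\le K_*$, where $K_*\ge1$. Constants $C$ are independent of $K_*$, $t$ and the losses.

Define the time average

$$
\mathcal A[f]=\tau^{-1}\int_0^te^{-(t-t')/\tau}f(t')\,dt' .
$$

Its total weight is at most one, and $w^2=\mathcal A[\rho^2]$. The Gagliardo–Nirenberg inequality gives $\int\rho^p\le CK_*^{p-1}$ for $p=2,3,4$. By Hölder's and Jensen's inequalities,

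$$
\int w^3+\int W\rho\le CK_*^2,\qquad\int W\rho^2\le CK_*^3,\qquad L\le C\sigma K_*^3 .\tag{S7}
$$

**Lemma 1.** *There are $\delta,\epsilon_0>0$ such that, if $K\le K_*$ on $[0,\tau/4]$ and $\sigma K_*^3\le\epsilon_0$, then $F(t_1)\le-\delta$ for some $t_1\le\tau/4$.*

*Proof.* Put $y=\|\rho\|_3$ and $D(t)=b\int_0^ty^3$. Then $\|W(t)\|_{3/2}\le b\int_0^ty^2$. Using $y(t)y(t')^2\le\frac13y(t)^3+\frac23y(t')^3$ for the first bound and Hölder's inequality for the second, we get

$$
\int_0^t\!\!\int W\rho\le\tfrac23\,tD,\qquad\frac{2\beta}3\int w^3\le\tfrac23\sqrt{t/\tau}\,D .
$$

By (S5), $\dot E=-\dot D+\tau^{-1}\int W\rho+L$. For $t\le\tau/4$ it follows that

$$
F\le E_0+C\epsilon_0-\left(1-\tfrac16-\tfrac13\right)D=E_0+C\epsilon_0-\tfrac12D .
$$

Suppose that $F>-\delta$ throughout, and put $E_1=E_0+C\epsilon_0+\delta$. Then $D\le2E_1$. Since $K\le F+\int W\rho$, we have $\int_0^tK\le\frac73E_1t$.

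The Rabi coupling conserves $|\phi|^2+\rho$ pointwise, and losses decrease it. Hence $\dot J\le4\sqrt{\kappa JK}$, and

$$
\sqrt{J(t)}\le\sqrt{J_0}+(28\kappa E_1/3)^{1/2}\,t .
$$

The equation for $\chi$ also gives

$$
\|\chi(t)\|\ge\|\chi_0\|-\left(\tfrac12\Omega_R\sqrt{N_0}+C\epsilon_0\right)t .
$$

Insert both bounds in (S4). This gives a lower bound for $D(\tau/4)/2$ which tends to the left side of (2) as $\delta,\epsilon_0\to0$. For small $\delta$ and $\epsilon_0$, it contradicts $D\le2E_1$. ∎

## II. Collapse of the self-trapped state

We use a localized virial identity in the manner of Ogawa and Tsutsumi [11]. The additional step is to control the lag of $w$ behind $\rho$ by the dissipation $\Gamma$.

Let $\mathbf X=\mathbf r/\sqrt{1+r^2/R^2}$. Direct differentiation shows that

$$
|\mathbf X|\le\min(r,R),\qquad 0\le(\partial_jX_k)\le\mathbb 1,
$$

$$
2-\frac{2r^2}{R^2}\le\nabla\!\cdot\!\mathbf X\le2,\qquad-\nabla^2\nabla\!\cdot\!\mathbf X\le\frac8{R^2}.
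$$

Define

$$
G=\mathrm{Im}\int(\bar\phi\,\mathbf X\!\cdot\!\nabla\phi+\bar\chi\,\mathbf X\!\cdot\!\nabla\chi),\qquad |G|\le R\sqrt{N_0K_*}.
$$

For an equation $i\partial_tu=-\kappa\nabla^2u+Vu$ with real $V$, the corresponding term of $G$ has derivative

$$
2\kappa\int\partial_jX_k\,\mathrm{Re}(\partial_j\bar u\,\partial_ku)-\frac\kappa2\int|u|^2\nabla^2\nabla\!\cdot\!\mathbf X-\int|u|^2\,\mathbf X\!\cdot\!\nabla V .
$$

The constant Rabi coupling cancels in the sum over the two fields. The losses contribute at most $C\sigma RK_*^{3/2}$. Therefore

$$
\dot G\le2K+g\int\rho^2+\int\rho\,\mathbf X\!\cdot\!\nabla W+\frac{4\kappa N_0}{R^2}+C\sigma RK_*^{3/2}.\tag{S8}
$$

We split the thermal force by writing $\rho=w+(\rho-w)$. By (S3), $r^2\rho^2\le N_0K_*/\pi^2$. With $w^3\le\mathcal A[\rho^3]$, the first part satisfies

$$
\int w\,\mathbf X\!\cdot\!\nabla W=-\frac{2\beta}3\int w^3\,\nabla\!\cdot\!\mathbf X\le-\frac{4\beta}3\int w^3+\frac{CK_*}{R^2}.
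$$

For the second part, the Cauchy–Schwarz inequality and $\mathcal A[\rho]\le w$ give

$$
|\nabla W|\le4\beta\,\mathcal A[\rho^{3/2}|\nabla\chi|]\le4\beta\sqrt w\;\mathcal A[\rho^2|\nabla\chi|^2]^{1/2}.
$$

Consequently

$$
\int|\rho-w|\,r\,|\nabla W|\le4\beta\left(\int w(\rho-w)^2\right)^{1/2}\mathcal A\left[\int r^2\rho^2|\nabla\chi|^2\right]^{1/2}\le CK_*\sqrt\Gamma .
$$

This bound does not depend on $R$, because radial decay absorbs the weight $r^2$.

Next, (3) can be written as

$$
F=K+\int|\mu\phi+\nu\chi|^2+\frac g2\int\rho^2-\frac\beta3\int w^3-\beta\int w^2(\rho-w).
$$

By the Cauchy–Schwarz inequality and (S7), the last term is at most $CK_*\sqrt\Gamma$ in absolute value. Substituting all this in (S8),

$$
\dot G\le4F+CK_*\sqrt\Gamma+\frac{CK_*}{R^2}+C\sigma RK_*^{3/2}.\tag{S9}
$$

*Proof of Theorem 1.* Set

$$
K_*=\tfrac13\beta N_0n^2+E_0+1,\qquad S=C_0K_*^2,
$$

and assume $\sigma\le c_0K_*^{-5}$. We choose $C_0\ge1$ large first and then $c_0$ small. Suppose that $K$ does not reach $K_*$ on $[0,\tau/4+S]$. The solution then exists on that interval.

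Take $t_1$ from Lemma 1, and put $t_2=t_1+S$ and $\Theta(t)=\delta+\int_{t_1}^t\Gamma$. By (S5) and (S7),

$$
F\le-\Theta+Cc_0C_0\quad\text{on }[t_1,t_2].
$$

Choose $R^2$ to be a large fixed multiple of $K_*/\delta$. For small $c_0$, (S9) becomes

$$
\dot G\le-3\Theta+CK_*\dot\Theta^{1/2},\qquad|G|\le CK_* .
$$

Multiply by $t_2-t$ and integrate over $[t_1,t_2]$. Put $Y=\int(t_2-t)\Theta\,dt\ge\delta S^2/2$. Integration by parts gives

$$
\int(t_2-t)\dot G\,dt\ge-CK_*S,\qquad\int(t_2-t)^2\dot\Theta\,dt\le2Y .
$$

By the Cauchy–Schwarz inequality, $3Y\le CK_*(S+\sqrt{SY})$. Dividing by $Y$,

$$
3\le CK_*\left(\frac2{\delta S}+\sqrt{\frac2{\delta S}}\right).
$$

This is false when $C_0$ is large.

Hence $K$ reaches $K_*$ at a first time $t\le\tau/4+C_0K_*^2$. At that time $F\le E_0+1$, provided $c_0$ is small. Young's inequality $w^2\rho\le\frac23w^3+\frac13\rho^3$ gives $F\ge K-\frac\beta3\int\rho^3$. Therefore $\int\rho^3\ge N_0n^2$. Since $K_*\le Cn^2$, the theorem follows. ∎

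## III. Arrest by Auger loss

*Proof of Theorem 2.* Put $q=\int\rho^2$, $Z=\|\nabla\rho\|^2$ and $y=\|\rho\|_3$. Then $\dot N=-\gamma_XN-\alpha q$ and $N_A=\int\alpha q\,dt\le N_0$. Define the nondecreasing quantities

$$
A(t)=(\pi^2\lambda_0)^{1/3}+b\int_0^ty^2\ \ge\ \|W(t)\|_{3/2},\qquad\lambda=A^3/\pi^2 .
$$

Hölder's inequality, (S2) and Young's inequality give, for every $f\in H^1$,

$$
\int W|f|^2\le\lambda^{1/3}\|\nabla f\|^{4/3}\|f\|^{2/3}\le\tfrac12\|\nabla f\|^2+\lambda\|f\|^2 .\tag{S10}
$$

Apply (S10) with $f=\chi$ and with $f=\rho$ to the loss term $L$. Using (S6), we obtain

$$
\dot F\le-\tfrac14\alpha Z+\lambda|\dot N| .
$$

Let $F_+=\max(F,0)$. Since $\lambda$ is nondecreasing, integrating the derivative of $F_+/\lambda$ yields

$$
\frac{F_+}{\lambda}+\frac14\int_{\{F>0\}}\frac{\alpha Z}{\lambda}\,dt\le\frac{F_+(0)}{\lambda_0}+N_0\le2N_0 .\tag{S11}
$$

Also $K\le F_++\int W\rho$. By (S10) and (S11), $K\le6N_0\lambda$.

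It remains to bound $\dot\lambda/\lambda=3by^2/A$. There are two cases.

*Times with $F\le0$.* Here $K\le\int W\rho\le Ay$. By (S1), $\pi y^3\le Kq\le Ayq$, so

$$
\frac{\dot\lambda}{\lambda}\le\frac{3\eta}{\pi}\,\alpha q .
$$

*Times with $F>0$.* Applying (S2) to $\rho$ gives $y^3\le\|\rho\|\,\|\rho\|_4^2\le q\sqrt{Z/\pi}$. Hence

$$
\frac{\dot\lambda}{\lambda}\le\frac{3\eta}{\pi}\,(\alpha q)^{2/3}\left(\frac{\alpha Z}{\lambda}\right)^{1/3}.
$$

Let $N_+\le N_A$ be the Auger loss accumulated in the second case. Hölder's inequality in time and (S11) give

$$
\ln\frac{\lambda}{\lambda_0}\le\frac{3\eta}{\pi}\left(N_A-N_++2N_+^{2/3}N_0^{1/3}\right)\le\frac{6\eta}{\pi}N_A^{2/3}N_0^{1/3}.
$$

The last step holds because the bracket increases with $N_+$ on $[0,N_0]$. This proves (4), and the bound on $K$ gives global existence. ∎

The bound on the area $a$ of a peak follows from $N_a^2\le aq$ and (S2).

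## IV. Self-similar collapse

**Lemma 2.** *System (5) has a positive, decreasing, exponentially decaying solution.*

*Proof.* We use the shooting method [12], with $Q(0)=p>1$ and

$$
rQ'(r)=\int_0^r(1-U)Q\,r'dr' .
$$

The local solution is unique and depends smoothly on $p$, and $Q''(0)<0$. The function $U$ is the mean of $Q^4$ over a disc, so it decreases strictly as long as $Q$ is positive and decreasing.

Let $\mathcal P_1$ be the set of $p$ for which $Q$ reaches zero before $Q'$ returns to zero. Let $\mathcal P_2$ be the set for which $Q'$ returns to zero while $Q>0$. The two cannot vanish together, by uniqueness for the linear equation satisfied by $Q$. Thus $\mathcal P_1$ is open. At the first positive zero of $Q'$, the integral above vanishes. This forces $U<1$ there, hence $Q''>0$, and $\mathcal P_2$ is open too.

For large $p$, set $Q=p\tilde Q(p^2r)$ and $U=p^4\tilde U(p^2r)$. The limiting equation is $\nabla^2\tilde Q=-\tilde U\tilde Q$. While $\tilde Q>0$, the quantity $r\tilde Q'$ is negative and decreasing, so $\tilde Q$ crosses zero. Large $p$ therefore belong to $\mathcal P_1$.

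For $p$ near 1, linearizing about $Q=U=1$ gives

$$
Q=1+(p-1)f(r^2)+O((p-1)^2),\qquad f(z)=\sum_{j\ge0}\frac{(-z)^j}{(j!)^3}.
$$

The series $-f'(z)=1-z/4+z^2/72-\cdots$ alternates, and at $z=8$ its sum is at most $1-2+\frac89<0$. Thus $Q'(\sqrt8)>0$, and such $p$ belong to $\mathcal P_2$.

By connectedness, some $p>1$ lies in neither set. For this $p$, the function $Q$ is positive and decreasing for all $r$. It has a limit $Q_\infty$, and $U\downarrow Q_\infty^4$. If $Q_\infty\ge1$, then $rQ'$ is negative and decreasing, so $Q\to-\infty$. If $0<Q_\infty<1$, then $rQ'\to+\infty$. Both are impossible, so $Q_\infty=0$. Then $\nabla^2Q\ge Q/2$ for large $r$, and exponential decay follows by comparison. ∎

The formula $U(r)=\int_0^12\vartheta\,Q^4(\vartheta r)\,d\vartheta$ shows that $U$ is an admissible initial well. Moreover $U+rU'/2=Q^4$ and $r^2U\to C_*$. Being positive, $Q$ is the ground state of $-\nabla^2-U$. Its eigenvalue $-1$ is simple and isolated.

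*Proof of Theorem 3.* We adapt the integration by parts used in the linear adiabatic theorem [13]. Put $\psi=\chi/\sqrt{N_0}$ and $H=-\nabla^2-W$, and let a prime denote $\partial_s$. Then

$$
\psi'=-\frac i\varepsilon H\psi-\frac{|\psi|^2\psi}{2h},\qquad W'=|\psi|^4 .
$$

Let $W_*(s)=\ell\,U(\sqrt\ell\,r)$. For $W$ in a small $L^2$ neighbourhood of this compact curve, $H$ has a simple lowest eigenvalue $-\omega$ with a uniform gap. This eigenvalue and the normalized positive eigenfunction $P[W]\in H^2$ depend smoothly on $W$. Write

$$
\psi=aP+\xi,\qquad\xi\perp P,\qquad\mathcal E=\langle\psi,(H+\omega)\psi\rangle .
$$

Then $\mathcal E$ is comparable to $\|\xi\|_{H^1}^2$, and $\mathcal E(0)=0$.

We argue as long as $W$ remains in the neighbourhood and $\mathcal E\le1$. All bounds below are uniform in $\varepsilon$. The field $\psi$ is bounded in $H^1$, so $W'$ is bounded in $L^2$ and $P'$ is bounded in $H^2$. Also $a'=i\omega a/\varepsilon+O(1)$, so $(|a|^2)'=O(1)$.

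Since $\omega'=\int W'P^2$, differentiation gives

$$
\mathcal E'=\langle\psi,(\omega'-W')\psi\rangle-h^{-1}\mathrm{Re}\langle(H+\omega)\xi,|\psi|^2\psi\rangle .
$$

We have $W'=|a|^4P^4+O(\sqrt{\mathcal E})$ in $L^2$. The first term therefore equals $-2|a|^4\,\mathrm{Re}(\bar a\langle P^5,\xi\rangle)+O(\mathcal E)$.

In the second term we replace $|\psi|^2\psi$ by $|a|^2aP^3$. After one integration by parts, the part of the error that is quadratic in $\nabla\xi$ is

$$
-h^{-1}\int\left[2|\psi|^2|\nabla\xi|^2+\mathrm{Re}\,\psi^2(\nabla\bar\xi)^2\right]\le0 .
$$

The rest is $O(\mathcal E)$ by Hölder's inequality, because $\nabla P\in L^6$ and $W\in L^2$. With $\Pi$ the projection orthogonal to $P$, we obtain

$$
\mathcal E'\le C\mathcal E+\mathrm{Re}\left(\bar a\langle\Phi,(H+\omega)\psi\rangle\right),
$$

$$
\Phi=-2|a|^4(H+\omega)^{-1}\Pi P^5-h^{-1}|a|^2P^3 .
$$

Both $\Phi$ and $\Phi'$ are bounded in $L^2$. The equations for $\psi$ and $a$ then give

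$$
\bar a\langle\Phi,(H+\omega)\psi\rangle=i\varepsilon\left(\bar a\langle\Phi,\psi\rangle\right)'+O(\varepsilon).
$$

The time integral of this term is $O(\varepsilon)$. Gronwall's lemma yields $\mathcal E=O(\varepsilon)$.

With $\mathcal N=\|\psi\|^2$, it follows that

$$
W'=\mathcal N^2P[W]^4+O(\sqrt\varepsilon),\qquad\mathcal N'=-\frac{\mathcal N^2}{h}\int P[W]^4+O(\sqrt\varepsilon).
$$

The leading terms are locally Lipschitz on $L^2\times\mathbb R$. The pair $(W_*,\zeta)$ solves this system exactly without the error terms. Indeed, $P[W_*]=\sqrt{\ell/M}\,Q(\sqrt\ell\,r)$ and $W_*'=\ell'Q^4(\sqrt\ell\,r)$, so the two equations reduce to (6).

A second application of Gronwall's lemma gives $\|W-W_*\|+|\mathcal N-\zeta|=O(\sqrt\varepsilon)$. For small $\varepsilon$, the two working assumptions therefore hold on the whole interval, and the theorem follows. ∎

## V. Photon field and heat budget

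**Photon field.** Foschi's sharp estimate [14] states that

$$
\int\!\!\int|e^{i\kappa t\nabla^2}f|^4\,d^2r\,dt\le\frac{\|f\|^4}{4\kappa}.
$$

The photon equation is linear, and its source has norm at most $\frac12\Omega_R\sqrt{N_0}$. Duhamel's formula and Minkowski's inequality give

$$
\int_t^{t+T}\!\!\int|\phi|^4\le\frac{N_0^2}{4\kappa}\left(1+\frac{\Omega_RT}2\right)^4 .
$$

Take $T=2/(3\Omega_R)$, and define the effective area as $N_0^2$ divided by the time average of $\int|\phi|^4$. It is at least $27\kappa/(32\Omega_R)$, which is $27\hbar/(64m_C\Omega_R)$ in physical units. For $\hbar\Omega_R=5.4$ meV and $m_C=3\times10^{-5}m_e$ [1], this equals $0.2\ \mu\mathrm m^2$.

**Heat budget.** The main data set of Ref. [1] has a central density of $550\ \mu\mathrm m^{-2}$, a photon energy of 1.48 eV and three quantum wells at 10 K. We assume a thickness of 8 nm per well and keep all the heat inside the wells, which favours heating. Complete conversion of the polaritons then supplies $5.4\times10^3\ \mathrm{J\,m^{-3}}$.

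GaAs has $n_a=4.4\times10^{28}$ atoms per cubic metre and a Debye temperature $T_D\approx345$ K. Its lattice energy density at low temperature is

$$
\frac{3\pi^4n_ak_BT^4}{5T_D^3}\approx0.87\,(T/\mathrm K)^4\ \mathrm{J\,m^{-3}} .
$$

The available energy raises $T$ to about 11.3 K. Reaching 30 K requires $7\times10^5\ \mathrm{J\,m^{-3}}$, about 130 times more. That corresponds to $2.4\times10^4\ \mu\mathrm m^{-2}$ per well, against a quoted Mott density of $(2\text{–}5)\times10^3\ \mu\mathrm m^{-2}$.

Moving the particles first does not close the gap. All $2.5\times10^5$ polaritons together could bring only $3.5\ \mu\mathrm m^2$ to 30 K, whereas the spot covers $270\ \mu\mathrm m^2$ at half maximum.
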